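# A short proof of rapid mixing on Coxeter interchange graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckland, Kolesnik, Mitchell and Przybyłowski proved that the lazy random walk on Coxeter tournaments with a given score sequence mixes in time $O(n^3\log n)$ in types $B_n$ and $D_n$, and $O(n^4\log n)$ in type $C_n$. We give a short, self-contained proof of their theorem in its sharper degree-dependent form, with explicit constants. One inner product computation determines all paths of length two. Signed weights on 4-cycles then give a single formula for the gradient of the walk, valid in all three types.

## 1. Introduction

### The walk

Let $n\ge2$, and let $\Phi$ be one of the root systems
$$D_n=\{\pm e_i\pm e_j: i\neq j\},\qquad B_n=D_n\cup\{\pm e_i\},\qquad C_n=D_n\cup\{\pm 2e_i\}.$$
The roots $\pm2e_i$ are called *loops*. They occur only in type $C_n$.

A *(Coxeter) tournament* is a set $x\subset\Phi$ containing exactly one root from each pair $\pm a$. Its *score sequence* is $\frac12\sum_{a\in x}a$. This is the definition of [1, 2, 3], with each game recorded as a root whose sign gives the outcome.

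A *triple* of $x$ is a three-element subset with sum zero. To *reverse* a triple is to replace its roots by their negatives, which preserves the score sequence. The triples are exactly the generators of [1, 2]:

- the cyclic and balanced triangles, which consist of three roots of $D_n$ on three coordinates;
- in type $B_n$, the neutral pairs $\{a,b,-a-b\}$ with $a=\pm e_i$ and $b=\pm e_j$;
- in type $C_n$, the clovers $\pm\{2e_i,\,-e_i+e_j,\,-e_i-e_j\}$.

Fix a score sequence $s$. The vertices of the *interchange graph* are the tournaments with score sequence $s$. Two of them are adjacent if they differ by the reversal of a triple. The edge $xy$ is *double*, with $w(xy)=2$, if this triple contains a loop. Otherwise it is *single*, with $w(xy)=1$.

The degree of $x$ is $d(x)=\sum_y w(xy)$. The lazy simple random walk has
$$P(x,x)=\tfrac12,\qquad P(x,y)=\frac{w(xy)}{2d(x)}\quad\text{for each edge }xy.$$
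We exclude the trivial case of a graph with one vertex. The mixing time $t_{\rm mix}$ is the first time at which the walk, from every starting point, is within total variation distance $1/4$ of equilibrium.

For a double edge $e$, let $\gamma(e)$ be the number of other double edges that share an endpoint with $e$ and reverse the same loop, up to sign. Let $\gamma=\max_e\gamma(e)$, with $\gamma=0$ if there are no double edges. This is the "maximal crystal degree" of [1]; see Section 6.

### Previous results

For ordinary tournaments, Kannan, Tetali and Vempala [4] proved rapid mixing for nearly regular score sequences. McShine [5] proved the bound $O(n^3\log n)$ for all score sequences, using the path coupling method of Bubley and Dyer [6].

Kolesnik and Sanchez [3] introduced Coxeter tournaments. Kolesnik, Mitchell and Przybyłowski [2] showed that the interchange graphs are regular and computed their degree $d$. The best known mixing bounds are those of Buckland, Kolesnik, Mitchell and Przybyłowski [1]:
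$$t_{\rm mix}=O(d\log n)\ \text{ if }\gamma=0,\qquad t_{\rm mix}=O(\gamma d\log n)\ \text{ if }\gamma>0.$$
I know of no other proof of these bounds.

### The result

**Theorem.** *Let $\Phi$ be $B_n$, $C_n$ or $D_n$, and let $s$ be any score sequence. The interchange graph is connected, has diameter at most $n^2$, and is regular of degree $d=O(n^3)$. Also $\gamma\le n-2$. Put $h=\max\{\gamma,1\}$, and let $\pi$ be the uniform distribution. For every vertex $x$ and every $t\ge1$,*
$$\|P^t(x,\cdot)-\pi\|_{\rm TV}\le 2n^2\Big(1-\frac{2}{(h+1)d}\Big)^t .$$
*Consequently*
$$t_{\rm mix}\le\Big\lceil \tfrac12(h+1)\,d\,\ln(8n^2)\Big\rceil .$$
*This is $O(n^3\log n)$ in types $B_n$ and $D_n$, and $O(n^4\log n)$ in type $C_n$.*

### What is new

The theorem contains all the mixing bounds of [1] and does not improve their order. The contribution is the proof, which is simpler in three places.

1. In [1], connectivity is proved through Z-frames, trail decompositions and a reversing lemma. Here it is one short induction (Lemma 1).
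2. In [1], paths of length two are classified by enumerating configurations of games. Here the classification follows from the fact that three numbers in $\{-1,0,1\}$ with sum $-2$ must be $-1,-1,0$ (Lemma 2).
3. In [1], couplings are built on "extended networks" and glued together using intersection properties of those networks and the degree theorem of [2]. Here no coupling is constructed. We allow some 4-cycles a negative weight and obtain one identity (Lemma 4), which yields both regularity and contraction.

Several ingredients have precedents. For simply laced root systems, including $D_n$, these graphs appear in a construction of Chastkofsky described by Brouwer [7]. It is shown there that they are connected and that two vertices have zero or two common neighbours. Lemmas 1 and 2 extend this to types $B_n$ and $C_n$, and Lemma 1 uses the same kind of induction.

From [1] we take the edge lengths of Section 5, the word "tent", and the observation that three coordinates carry at most two triangles. The bound $\gamma\le n-2$ is mentioned there without proof. Lipschitz contraction is the standard dual form of path coupling [8]. Jost and Münch [9] encode couplings by nonnegative weights on cycles. The square roots in our weights were suggested by Kostant's cubic Dirac operator [10].

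The proof uses no result from these works. It needs only three standard facts about roots $a,b\in\Phi$, each immediate from the coordinates above.

- **(R1)** Neither $0$ nor $2a$ is a root.
- **(R2)** If $b\ne-a$ and $\langle a,b\rangle<0$, then $a+b$ is a root.
- **(R3)** If $b\neq\pm a$ and $|b|\le|a|$, then $2\langle a,b\rangle/|a|^2\in\{-1,0,1\}$.

## 2. Connectivity

If $x$ and $z$ are vertices, then $z\setminus x=-(x\setminus z)$. Since their score sequences agree, the roots of $x\setminus z$ sum to zero.

**Lemma 1.** *Any two vertices $x,z$ are joined by a path with at most $|x\setminus z|\le n^2$ edges.*

*Proof.* We use induction on the size of $\Delta=x\setminus z$, which we may assume is nonempty. Take a shortest nonempty list of elements of $\Delta$, with repetitions allowed, whose sum is zero. Let $a$ be one of its terms. Taking the inner product of the sum with $a$ shows that some other term $b$ has $\langle a,b\rangle<0$.

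Both $a$ and $b$ lie in $x$, so $b\ne-a$, and $r=a+b$ is a root by (R2). Moreover $r\notin\Delta$, since otherwise replacing $a,b$ by $r$ would shorten the list.

If $-r\in x$, reverse the triple $\{a,b,-r\}$ in $x$. Otherwise $r\in x\setminus\Delta\subset z$, and we reverse $\{-a,-b,r\}$ in $z$. Either move removes two disagreements between the tournaments and creates at most one. ∎

## 3. Paths of length two

A *2-path* is a path $xyz$ with $x\ne z$. Its *weight* is $w(xy)w(yz)$. Call a pair of vertices $\{x,z\}$ a *tent* if $\Phi=C_n$ and $x\setminus z$ consists of four roots, none a loop, which together involve only three coordinates.

**Lemma 2.** *Suppose that $x$ and $z$ are joined by a 2-path. If $\{x,z\}$ is a tent, they are joined by exactly three 2-paths, of weights $1,1,4$. Otherwise they are joined by exactly two, of equal weight.*

*Proof.* Let $y$ be any common neighbour. Then $x$ and $z$ arise from $y$ by reversing distinct triples $G$ and $H$. Two roots of a triple determine the third, so $|G\cap H|\le1$. Hence the set
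$$\Delta=x\setminus z=\big(-(G\setminus H)\big)\cup(H\setminus G)$$
has six elements if $G$ and $H$ are disjoint, and four otherwise.

*Suppose $|\Delta|=6$.* Every 2-path from $x$ to $z$ starts by reversing a triple contained in $\Delta$. Such a triple shares two roots with $-G$ or with $H$, and so equals it. The 2-paths therefore correspond to the two orders of reversing $-G$ and $H$, and they have equal weight.

*Suppose $|\Delta|=4$.* A 2-path first reverses two roots of $\Delta$ and one extra root. It then reverses the other two and restores the extra root. So it splits $\Delta$ into two pairs whose sums $r$ and $-r$ are roots.

Conversely, each such splitting comes from exactly one 2-path. Indeed, $\pm r\notin\Delta$ by (R1), and $x$ contains exactly one of $\pm r$, say $-r$. We can, and must, first reverse the pair with sum $r$ together with $-r$, and then the other pair together with $r$. If $\Delta$ contains $\lambda$ loops, the weight of this path is $4\cdot2^\lambda$ when $r$ is a loop, and $2^\lambda$ otherwise.

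Write $\Delta=\{a,b_1,b_2,b_3\}$, with $a$ of maximal length. It remains to decide which of the three sums $a+b_i$ are roots. Since $b_1+b_2+b_3=-a$,
$$\sum_{i=1}^3\frac{2\langle a,b_i\rangle}{|a|^2}=-2 .$$
By (R3), after renumbering, the three terms are $-1,-1,0$.

For $i=1,2$, the sum $a+b_i$ is a root by (R2), and $|a+b_i|=|b_i|$. It is not a loop: otherwise $b_i$ and $a$ would both be loops, whereas distinct loops of $x$ are orthogonal. This gives two 2-paths of weight $2^\lambda$.

The third sum satisfies $|a+b_3|^2=|a|^2+|b_3|^2$. If it is a root, then $\Phi$ has two root lengths and every root of $\Delta$ is short. This is impossible in $B_n$, where the short roots of $x$ are linearly independent. So $\Phi=C_n$, $\lambda=0$, and
$$a+b_3=-(b_1+b_2)=\pm2e_i$$
for some $i$. Each of the two pairs then involves only $i$ and one other coordinate, so $\{x,z\}$ is a tent.

Conversely, in a tent the roots $a$ and $b_3$ must share a coordinate. Being orthogonal, they share both, and their sum is a loop. The three weights are then $1,1,4$. ∎

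## 4. Signed weights on squares

A *square* is a 4-cycle of the interchange graph, with edge multiplicities ignored. Its *diagonals* are its two pairs of opposite vertices. Call a square *negative* if all its edges are single and one of its diagonals is a tent. Negative squares occur only in type $C_n$, so the next lemma is not needed in the other types.

**Lemma 3.** *Both diagonals of a negative square are tents. Every edge lies in at most one negative square.*

*Proof.* Let $xyzy'$ be a negative square in which $\{x,z\}$ is a tent. By the proof of Lemma 2, its four edges reverse loop-free triples on the three coordinates of the tent. The triples reversed from $x$ to $y$ and from $x$ to $y'$ contain pairs from different splittings of $x\setminus z$, so they share a root. Thus $y\setminus y'$ consists of four non-loop roots on those three coordinates, and $\{y,y'\}$ is a tent.

For the second claim, note that $x$ has at most two loop-free triples on three given coordinates. Indeed, the twelve roots of $D_3$ are the differences of the vertices of the tetrahedron
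$$\tfrac12(1,1,1),\quad\tfrac12(1,-1,-1),\quad\tfrac12(-1,1,-1),\quad\tfrac12(-1,-1,1).$$
So $x$ orients the edges of this tetrahedron, and the triples in question are the cyclic triangles. If the out-degrees are $o_1,\dots,o_4$, then the number of non-cyclic triangles is $\sum\binom{o_i}2\ge\sum(o_i-1)=2$. At most two of the four triangles are therefore cyclic.

Now the edge $xy$ of a negative square $xyzy'$ determines the three coordinates. It therefore determines $y'$, which comes from reversing the only other loop-free triple of $x$ on them. Finally, $z$ is determined, because $yxy'$ and $yzy'$ are the only 2-paths of weight 1 from $y$ to $y'$. ∎

Give each square $Q$ the weight
$$m(Q)=\pm\Big(\prod_{e\in Q}w(e)\Big)^{1/2},$$
with the minus sign exactly when $Q$ is negative. A negative square thus has weight $-1$.

**Lemma 4.** *For every 2-path $xyz$,*
$$\sum_{Q\supset xyz}m(Q)=w(xy)\,w(yz).$$

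*Proof.* The squares containing $xyz$ correspond to the other 2-paths from $x$ to $z$, so we apply Lemma 2. If $\{x,z\}$ is not a tent, there is one such square. It is not negative, by Lemma 3, and its two halves have equal weight, so the identity holds.

If $\{x,z\}$ is a tent, the identity reads $2+2=4$ for the path of weight 4. It reads $2-1=1$ for each path of weight 1. ∎

## 5. Proof of the theorem

### The gradient formula

Fix an edge $xy$, and write $w=w(xy)$. Write each square containing this edge as $Q=x\,y\,v_Q\,u_Q$, so that $u_Qv_Q$ is the edge opposite $xy$. Put $c_Q=m(Q)/w$. For each neighbour $u\ne y$ of $x$ and each neighbour $v\ne x$ of $y$, Lemma 4 gives
$$\sum_{Q:\,u_Q=u}c_Q=w(xu),\qquad \sum_{Q:\,v_Q=v}c_Q=w(yv).\tag{1}$$
Summing over $u$, and separately over $v$, we get
$$\sum_Qc_Q=d(x)-w=d(y)-w.\tag{2}$$
The graph is connected by Lemma 1, so it is regular, of degree $d$ say. Hence $P$ is symmetric and $\pi$ is stationary.

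For any real function $f$ on the vertices, (1) gives
$$2d\,Pf(x)=d\,f(x)+w\,f(y)+\sum_Qc_Qf(u_Q),$$
and similarly at $y$. Subtracting,
$$2d\,\big(Pf(x)-Pf(y)\big)=(d-w)\big(f(x)-f(y)\big)+\sum_Qc_Q\big(f(u_Q)-f(v_Q)\big).\tag{3}$$

### Contraction

Give single edges length $\ell=h+1$ and double edges length $\ell=h$. Let $\operatorname{Lip}(f)$ be the maximum of $|f(x)-f(y)|/\ell(xy)$ over all edges. We claim that
$$\operatorname{Lip}(Pf)\le(1-\kappa)\operatorname{Lip}(f),\qquad \kappa=\frac2{(h+1)d}.\tag{4}$$
By (3), it suffices to show that for every edge $xy$,
$$S:=(d-w)\,\ell(xy)+\sum_Q|c_Q|\,\ell(u_Qv_Q)\ \le\ 2d\,\ell(xy)\,(1-\kappa).$$
Note that $\kappa\le1/d$, since $h\ge1$.

*The edge $xy$ is single and lies in no negative square.* All $c_Q$ are positive, so by (2),
$$S\le2(d-1)(h+1)=2d\,\ell(xy)\,(1-1/d).$$
This is the only case in types $B_n$ and $D_n$.

*The edge $xy$ is single and lies in a negative square $xyvu$.* By Lemma 3 this square is unique, so (2) gives $\sum|c_Q|=d+1$. Both of its diagonals are tents, so there are 2-paths $xpv$ and $yqu$ of weight 4. The squares $xyvp$ and $xyqu$ each have $c_Q=2$ and a double edge opposite $xy$. Therefore
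$$S\le(d-1)(h+1)+(d+1)(h+1)-4=2d\,\ell(xy)\,(1-\kappa).$$

*The edge $xy$ is double.* All $c_Q$ are positive. Going around a square restores every root, so the loop reversed by $xy$ is also reversed by another edge of the square. If $u_Qv_Q$ is single, this other edge is one of the at most $\gamma$ edges counted by $\gamma(xy)$. By (1), the squares containing any one of these edges have total $c_Q$ equal to 2. So the squares with $u_Qv_Q$ single have total $c_Q$ at most $2\gamma\le2h$. By (2),
$$S\le2(d-2)h+2h=2d\,\ell(xy)\,(1-1/d).$$

This proves (4).

### Mixing

Let $f$ be the indicator function of a set $A$ of vertices, so that $\operatorname{Lip}(f)\le1/h$. By Lemma 1, any two vertices $x,z$ are joined by a path of total length at most $(h+1)n^2$. Iterating (4),
$$|P^t(x,A)-P^t(z,A)|\le\frac{h+1}{h}\,n^2(1-\kappa)^t\le2n^2(1-\kappa)^t .$$
Averaging over $z$ with respect to $\pi$ gives the stated total variation bound. It is at most $1/4$ once $t\ge\kappa^{-1}\ln(8n^2)$.

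It remains to bound the parameters. Every triple involves at most three coordinates, and three coordinates support at most 18 roots. Hence $d=O(n^3)$.

Finally, let a double edge $xy$ reverse a clover on coordinates $i,j$ with its loop at $i$. Every edge counted by $\gamma(xy)$ reverses a clover of $x$ or $y$ on coordinates $i,k$, with its loop at $i$, for some $k\ne i,j$. For each such $k$, the tournaments $x$ and $y$ contain the same two roots of the form $\pm e_i\pm e_k$, but opposite loops at $i$. So at most one of them contains such a clover. Hence $\gamma\le n-2$. ∎

## 6. Remarks

**The parameter $\gamma$ agrees with that of [1].** A *crystal* in [1] is a square of single edges together with a path of two double edges across each diagonal. By Lemmas 2 and 3, this is a negative square together with its two paths of weight 4.

If $e'$ is counted by $\gamma(e)$, then $e$ and $e'$ form the path of weight 4 across a tent, and this path extends to exactly one crystal. Conversely, in a crystal containing $e$, exactly one other double edge meets $e$. It reverses the same loop, by the proof of Lemma 2. So $\gamma(e)$ is the number of crystals containing $e$.

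**The contraction rate can be attained.** For $\Phi=C_3$ and $s=(2,1,1)$, the graph is a single crystal [1], with $d=4$ and $\gamma=1$. Let $f$ equal $1$ on one diagonal and $2$ at the midpoint of its path of weight 4. Let it equal $-1$ and $-2$ on the corresponding vertices for the other diagonal. Then $Pf=\frac34f$, so (4) is an equality.

**Ordinary tournaments.** These are the $D_n$-tournaments that contain every root $e_i+e_j$. This property is determined by the sum of the scores, so McShine's theorem [5] is a special case.
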